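\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, booktabs, enumitem, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\CCC}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{The Steinhaus lattice problem in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Steinhaus set for a discrete set $X$ is a set that meets every congruent copy of $X$ in exactly one point. Jackson and Mauldin constructed one for $\ZZ^2$ in the Euclidean plane. We take up the same problem in the hyperbolic plane. For the Heegner points of an Eichler order of squarefree level over a totally real field, we solve it completely: a Steinhaus set exists unless some prime above $2$ divides the level and splits in the CM field. In particular, Steinhaus sets exist for the modular orbits of $i$ and $e^{2\pi i/3}$ and for the vertices of fourteen regular tessellations. They also exist for almost every orbit of any non-elementary Fuchsian group. The integer points of the unit hyperboloid of dimension $n$ have a Steinhaus set when $n=2$, and have none when $n\ge 9$.
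\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In the 1950s, Steinhaus asked whether some subset of the Euclidean plane contains exactly one point of $\ZZ^2$, no matter how it is translated and rotated \cite{Sie58}. The question makes sense for a subset $X$ of any metric space. By a \emph{copy} of $X$ we mean its image under an isometry of the space, and we call $S$ a \emph{Steinhaus set for} $X$ if
\[
|S\cap Y| = 1 \quad\text{for every copy $Y$ of $X$.}
\]

Much is known in Euclidean spaces. Komj\'ath \cite{Kom92} found a Steinhaus set for $\ZZ\times\{0\}$ in $\RR^2$, and Jackson and Mauldin \cite{JM02} answered the original question by constructing one for $\ZZ^2$. For $n\ge4$, an observation of Goldstein shows that $\ZZ^n$ has no Steinhaus set in $\RR^n$; see \cite{GM13}. For $\ZZ^3$ the problem is open, although Kolountzakis and Wolff \cite{KW99} excluded measurable solutions. Surveys can be found in \cite{JM03} and \cite{Kol22}.

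The present article concerns hyperbolic geometry, where the part of a lattice is played by an orbit of a Fuchsian group, or by a finite union of orbits. We know of no earlier result on the existence of Steinhaus sets in this setting.

The difficulty with $\ZZ^2$ is that it shares a positive proportion of its points with each of its rational rotations. In the hyperbolic plane $\HH^2$, the same thing happens for the CM points of an arithmetic group. To describe them, let $F\subset\RR$ be a totally real number field. Let $B\subset M_2(\RR)$ be a quaternion algebra over $F$ which is split at the given real place and ramified at the other real places. We fix an Eichler order $\OO\subset B$ of squarefree level $\NN$. Its group $\OO^1$ of elements of reduced norm one acts on $\HH^2$ as a lattice. For a totally imaginary quadratic extension $E$ of $F$ with ring of integers $\OO_E$, each $F$-embedding $\iota:E\to B$ has a unique fixed point in $\HH^2$. The set of \emph{Heegner points} is
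\[
X(\OO,E)=\{\text{fixed point of }\iota \mid \iota(\OO_E)\subset\OO\}.
\]
It consists of finitely many orbits of $\OO^1$.

The paper is organized as follows. In \S\ref{sec:setup}, we give two conditions ($H$-i) and ($H$-ii) under which a subset of $\HH^2$ has a Steinhaus set (Lemma~\ref{lem:main}). In \S\ref{sec:tiles}, we describe the copies of $X(\OO,E)$ through a given point by means of Bruhat--Tits trees. The two conditions are verified for Heegner points in \S\ref{sec:heegner} and for generic orbits in \S\ref{sec:generic}. Integer points of hyperboloids are treated in \S\ref{sec:hyperboloid}. We work in ZFC throughout.

Our main theorem settles the problem for Heegner points.

\begin{theorem}\label{thm:heegner}
Assume that $X(\OO,E)$ is nonempty. Then it has a Steinhaus set in $\HH^2$ if and only if no prime of $F$ dividing both $2$ and $\NN$ splits in $E$.
\end{theorem}

In particular, a Steinhaus set always exists when $\OO$ is maximal. For $B=M_2(\QQ)$, the theorem takes the following form in the upper half-plane.

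\begin{corollary}\label{cor:modular}
Let $N$ be a squarefree positive integer, and let $D<0$ be a fundamental discriminant which is a square modulo $4N$. The set
\[
X_{D,N}=\left\{\frac{-b+\sqrt D}{2a}\ \Big|\ a,b,c\in\ZZ,\ a>0,\ N\mid a,\ b^2-4ac=D\right\}
\]
has a Steinhaus set if and only if $N$ is odd or $D\not\equiv1\pmod 8$.
\end{corollary}

For example, the orbits $X_{-4,1}=\mathrm{PSL}_2(\ZZ)\,i$ and $X_{-3,1}=\mathrm{PSL}_2(\ZZ)\,e^{2\pi i/3}$ have Steinhaus sets, while $X_{-7,2}$ has none.

The lattice $\ZZ^2$ is also the vertex set of the square tessellation. Write $\{a,b\}$ for the tessellation by regular $a$-gons, $b$ of which meet at each vertex.

\begin{corollary}\label{cor:tessellations}
The vertex set of each of the tessellations
\[
\{3,7\},\quad \{3,8\},\quad \{3,10\},\quad \{3,11\},\quad \{4,5\},\quad \{4,6\},\quad \{5,6\},
\]
and of each of their duals, has a Steinhaus set in $\HH^2$.
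\end{corollary}

Next, we turn to orbits in general position. Here the group need not be arithmetic, or even a lattice.

\begin{theorem}\label{thm:generic}
Let $\Gamma$ be a non-elementary Fuchsian group. For every $o\in\HH^2$ outside a countable union of algebraic curves, the orbit $\Gamma o$ has a Steinhaus set.
\end{theorem}

Our last theorem is about the most literal analogue of $\ZZ^n$. We put
\begin{gather*}
\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_ny_n,\\
\HH^n=\{x\in\RR^{n+1}\mid \langle x,x\rangle=1,\ x_0>0\},
\end{gather*}
so that $\langle x,y\rangle$ is the hyperbolic cosine of the distance between $x,y\in\HH^n$.

\begin{theorem}\label{thm:hyperboloid}
Let $X_n=\HH^n\cap\ZZ^{n+1}$.
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item The set $X_2$ has a Steinhaus set in $\HH^2$.
\item For $n\ge9$, the set $X_n$ has no Steinhaus set in $\HH^n$.
\end{enumerate}
\end{theorem}

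We do not decide the cases $3\le n\le8$. Nor do we treat all orbits in $\HH^2$. For instance, our method says nothing about the vertices of a non-arithmetic regular tessellation.

The outline of the existence proofs is due to Jackson and Mauldin \cite{JM02}, who combine an arithmetic extension lemma and a lemma on mechanical linkages in a transfinite induction. Their arithmetic is carried out in $\QQ^2/\ZZ^2$ and relies on translations. We replace it by a procedure for cutting up a product of trees. Our substitute for their linkage lemma uses the cubic of stationary curvature from classical kinematics \cite{BR79}, and our well-ordering is a version of a device of Davies \cite{Dav63}. The proof of Theorem~\ref{thm:hyperboloid}(b) ends with Shult's theorem \cite{Shu89} that the quadric $Q^+(9,3)$ has no ovoid, for which we include the rank argument of Blokhuis and Moorhouse \cite{BM95}.

\section{Set-up and the main lemma}\label{sec:setup}

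We use the hyperboloid model of $\HH^2$. Its isometry group $G$ consists of the real $3\times3$ matrices that preserve both $\langle\cdot,\cdot\rangle$ and $\HH^2$. Three points of $\HH^2$ lie on a geodesic if and only if they are linearly dependent.

Let $\mathbf G\cong \mathrm{SO}_3(\CC)$ be the group of complex matrices of determinant one that preserve $\langle\cdot,\cdot\rangle$. It is an irreducible variety, it spans $M_3(\CC)$, and it acts transitively on the complex solutions of $\langle x,x\rangle=1$. Its proper algebraic subgroups are virtually solvable, so every non-elementary Fuchsian group is Zariski dense in $\mathbf G$.

Throughout this section we are given the following objects:
\begin{itemize}
\item a non-elementary Fuchsian group $\Gamma\subset G$ and a point $o\in\HH^2$,
\item countable sets $X$ and $H$ with $\Gamma o\subset X\subset H\subset\HH^2$.
\end{itemize}
We call $Z\subset\HH^2$ \emph{small} if $\{\gamma\in\Gamma\mid\gamma o\in Z\}$ is not Zariski dense in $\mathbf G$. A finite union of small sets is small. So is the zero set of a nonzero homogeneous polynomial, and in particular any geodesic. Two points of $\HH^2$ are \emph{linked} if their distance equals the distance between two points of $H$, not necessarily distinct.

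We say that a vector or a matrix is \emph{defined over} a field $L$ if its entries belong to $L$.

\begin{lemma}\label{lem:cubic}
Let $L$ be a subfield of $\RR$ which is algebraically closed in $\RR$, and suppose that $\rho\in G$ is not defined over $L$. Then there are a nonzero homogeneous complex polynomial $P$ and a point $c_0\in\HH^2$ with the following property. If $x,c\in\HH^2$ are defined over $L$ and $\langle\rho x,c\rangle\in L$, then $P(x)=0$ or $c=c_0$.
\end{lemma}

\begin{proof}
Some entry of $\rho$ is transcendental over $L$. Hence there is a derivation $z\mapsto z'$ of the field $\CC$ which vanishes on $L(i)$ and satisfies $\rho'\ne0$. Multiplying the last two coordinates by $i$, we turn $\langle\cdot,\cdot\rangle$ into the standard dot product on $\CC^3$. Then $\rho'\rho^{-1}$ is skew-symmetric, so it is the cross product with a vector $\omega\neq0$. For $y=\rho x$ we obtain
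\begin{equation}\label{eq:derivatives}
\begin{aligned}
y'&=\omega\times y,\\
y''&=\omega'\times y+(\omega\cdot y)\,\omega-(\omega\cdot\omega)\,y,\\
y'''&=\omega''\times y+2(\omega'\cdot y)\,\omega+(\omega\cdot y)\,\omega'
-3(\omega\cdot\omega')\,y-(\omega\cdot\omega)\,y'.
\end{aligned}
\end{equation}
Since $c'=0$ and $y\cdot c\in L$, all three vectors are orthogonal to $c$.

Suppose first that $\omega'\in\CC\omega$. Then $y'$ and $y''$ are orthogonal to $\omega$. If $y'\cdot y'\ne0$, they are also linearly independent, because $y\cdot y'=0$ and $y\cdot y''=-y'\cdot y'$. In that case $c\in\CC\omega$, and this line contains at most one point of $\HH^2$. As
\[
y'\cdot y'=(\omega\cdot\omega)(y\cdot y)-(\omega\cdot y)^2
\]
is a nonzero quadratic form in $y$, the lemma follows.

Now suppose that $\omega$ and $\omega'$ are linearly independent. By \eqref{eq:derivatives}, the determinant $\Delta=\det(y',y'',y''')$ is a cubic form in $y$ whose coefficients do not depend on $x$ or $c$. It vanishes at $y=\rho x$, so it is enough to show that it is not the zero form. We may multiply the derivation by any $\mu\in\CC^\times$. This replaces $\omega$ by $\mu\omega$ and $\omega'$ by $\mu^2\omega'+\mu\mu'\omega$.

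If $\omega\cdot\omega\ne0$, we arrange that $\omega\cdot\omega=1$, which gives $\omega\cdot\omega'=0$. In a suitable orthonormal basis of determinant one, we have
\[
\omega=(0,0,1),\qquad \omega'=(a,b,0)\ne0,\qquad \omega''=(a_1,b_1,*).
\]
For $y=(r,s,t)$, the formulas \eqref{eq:derivatives} become
\begin{align*}
y'&=(-s,\ r,\ 0),\\
y''&=(bt-r,\ -at-s,\ as-br),\\
y'''&\equiv\bigl((a+b_1)t,\ (b-a_1)t,\ a_1s-b_1r+2ar+2bs\bigr)\pmod{\CC y'}.
\end{align*}
Therefore
\[
\Delta=3t(as-br)(ar+bs)+(r^2+s^2)(a_1s-b_1r+2ar+2bs),
\]
in which the coefficient of $t$ is nonzero.

If $\omega\cdot\omega=0$, then again $\omega\cdot\omega'=0$. There is no totally isotropic plane, so $\omega'\cdot\omega'\neq0$, and we arrange that $\omega'\cdot\omega'=1$. Put $e=\omega$ and $h=\omega'$. Let $f$ be the isotropic vector with $f\cdot h=0$ and $f\cdot e=1$. From $\omega''\cdot h=0$ and $\omega''\cdot e=-1$ we get $\omega''\in-f+\CC e$. With $\kappa=\det(e,h,f)\ne0$, we have $e\times h=\kappa e$, $h\times f=\kappa f$ and $f\times e=\kappa h$. For $y=re+sh+tf$, it follows that
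\begin{align*}
y'&=\kappa(se-th),\\
y''&=(t-\kappa r)e+\kappa tf,\\
y'''&\equiv 2se+(t-\kappa r)h+\kappa sf \pmod{\CC y'}.
\end{align*}
Hence $\Delta=-2\kappa^3st^2$, which is again nonzero.
\end{proof}

\begin{lemma}\label{lem:order}
Let $k$ be a countable subfield of $\RR$. Then $G$ has a well-ordering such that, for each $\rho\in G$, there are finitely many fields $L_1,\dots,L_m$ with these properties:
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item each $L_j$ is a subfield of $\RR$ which contains $k$ and is algebraically closed in $\RR$,
\item $\rho$ is not defined over any $L_j$,
\item all but finitely many predecessors of $\rho$ are defined over some $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a well-ordered transcendence basis $\Theta$ of $\RR$ over $k$. For $J\subset\Theta$, let $K_J$ be the algebraic closure of $k(J)$ in $\RR$. For distinct finite sets $I,J\subset\Theta$, write $I<J$ if the largest element of their symmetric difference lies in $J$. This is a well-ordering. Let $J(\rho)$ be the least finite $J$ such that $\rho$ is defined over $K_J$. We order $G$ first by $J(\rho)$, and we give each of the countable fibers an order of type at most $\omega$.

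Fix $\rho$ and put $J=J(\rho)$. For $\theta\in J$, let
\[
J_\theta=\{\eta\in J\mid \eta>\theta\}\cup\{\eta\in\Theta\mid \eta<\theta\}.
\]
A finite set $I$ satisfies $I<J$ if and only if it is contained in some $J_\theta$. So the fields $K_{J_\theta}$ satisfy (c), and they satisfy (b) by the minimality of $J$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
Assume the following two conditions.
\begin{enumerate}[font=\upshape, label=($H$-\roman*)]
\item For every $c\in\HH^2\setminus H$, the set of points of $H$ linked to $c$ is small.
\item There is a nonempty family $\AAA$ of finite subsets of $H$ such that
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item a subset of $H$ belongs to $\AAA$ whenever it is a copy of a subset of a member of $\AAA$,
\item each member of $\AAA$ has at most one point in $X$,
\item if $A\in\AAA$ is disjoint from $X$, then $\{x\in X\mid A\cup\{x\}\in\AAA\}$ is not small.
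\end{enumerate}
\end{enumerate}
Then $X$ has a Steinhaus set.
\end{lemma}

\begin{proof}
Call a subset of $\HH^2$ \emph{good} if it is a copy of a member of $\AAA$ and no three of its points lie on a geodesic. Subsets of good sets are good. Let $k$ be the field generated by the coordinates of the points of $H$, and order $G$ as in Lemma~\ref{lem:order}. We go through $G$ in this order. At the step $\rho$ we select at most one point, which belongs to $\rho X$, and we maintain the property
\begin{equation}\label{eq:invariant}
\text{every finite set of selected points that are pairwise linked is good.}
\end{equation}
This property persists at limit steps, since it concerns finite sets only.

Let $S'$ be the set of points selected before the step $\rho$. If $S'$ meets $\rho X$, we do nothing. Assume that it does not. By Lemma~\ref{lem:order}(c), all but finitely many points of $S'$ are defined over one of $L_1,\dots,L_m$.

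Put $A=H\cap\rho^{-1}S'$. The points of $\rho A$ are pairwise linked, so any three of them are linearly independent by \eqref{eq:invariant}. If three of them were defined over the same $L_j$, then $\rho$ would be defined over $L_j$. Therefore $A$ is finite. It follows from \eqref{eq:invariant} that $A$ is good, and hence $A\in\AAA$.

Next, let $Z$ be the set of $x\in H$ such that $\rho x$ is linked to some $c\in S'\setminus\rho H$. We claim that $Z$ is small. For such a pair we have $\langle\rho x,c\rangle\in k$. Apply Lemma~\ref{lem:cubic} to each $L_j$. It shows that either $x$ is a zero of one of $m$ fixed nonzero homogeneous polynomials, or $c$ belongs to a fixed finite set. Each $c$ in this finite set accounts for a small set of $x$, by ($H$-i) applied to $\rho^{-1}c$. This proves the claim.

By ($H$-ii)(c), there is an $x\in X\setminus Z$ with $A\cup\{x\}\in\AAA$ which lies on no geodesic through two points of $A$. We select $\rho x$. A pairwise linked subset of $S'\cup\{\rho x\}$ that contains $\rho x$ lies in the good set $\rho(A\cup\{x\})$. Thus \eqref{eq:invariant} is preserved.

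In the end, the set $S$ of all selected points meets every $\rho X$. If it had two points in $\rho X$, they would be linked and would form a good set. Their preimages under $\rho$ would then form a member of $\AAA$, contrary to ($H$-ii)(b).
\end{proof}

\section{Summary of local tiles}\label{sec:tiles}

In this section and the next, $X=X(\OO,E)$ is nonempty, $o$ is a point of $X$, and $\Gamma$ is the image of $\OO^1$ in $G$. For the standard facts on orders and trees used below, we refer to \cite{Voi21} and \cite[Chapter II]{Ser80}.

\subsection{The set $H$}
We identify $\RR^3$ with the real matrices of trace zero by
\begin{equation}\label{eq:matrix}
(x_0,x_1,x_2)=\begin{pmatrix}x_2&x_1-x_0\\x_1+x_0&-x_2\end{pmatrix},
\end{equation}
so that $\langle x,x\rangle=\det x$. A point $x\in\HH^2$ satisfies $x^2=-1$, and it corresponds to its fixed point in the upper half-plane. An element $g\in\mathrm{GL}_2(\RR)$ acts on $\HH^2$ by $x\mapsto\pm gxg^{-1}$, with the sign of $\det g$.

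Write $E=F(\sqrt{-d})$ and let $B^0$ be the set of elements of trace zero in $B$. This is a three-dimensional $F$-space which spans $\RR^3$, and the form takes values in $F$ on it. We define
\[
H=\{x\in\HH^2\mid \sqrt d\,x\in B^0\}.
\]
Each $x\in H$ gives an embedding $\iota_x:E\to B$ with $\iota_x(\sqrt{-d})=\sqrt d\,x$. Up to complex conjugation on $E$, every embedding arises in this way. Consequently,
\[
X=\{x\in H\mid\iota_x(\OO_E)\subset\OO\}.
\]

\subsection{The tiles at a prime}
For a finite prime $\p$ of $F$, let $\Omega_\p$ be the set of conjugates of $\OO_\p$ in $B_\p$. For $x\in H$, we put
\[
\tau_\p(x)=\{v\in\Omega_\p\mid\iota_x(\OO_E)\subset v\}.
\]
Then $\tau_\p(gx)=g\tau_\p(x)$ for $g\in B^\times$, and $\OO_\p\in\tau_\p(x)$ for all but finitely many $\p$. Moreover,
\begin{equation}\label{eq:local}
x\in X\quad\Longleftrightarrow\quad \OO_\p\in\tau_\p(x)\text{ for all }\p.
\end{equation}
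A \emph{tile} in $\Omega_\p$ is a translate of $\tau_\p(o)$ under $B_\p^\times$. By the Skolem--Noether theorem, every $\tau_\p(x)$ is a tile.

If $\p$ ramifies in $B$, then $\Omega_\p$ has one element. Otherwise, the maximal orders of $B_\p\cong M_2(F_\p)$ are the vertices of a $(q+1)$-regular tree, where $q$ is the norm of $\p$. They correspond to homothety classes of lattices in $F_\p^2$. The Eichler orders of level $\p$ correspond to edges, each being the intersection of the two endpoints. If we identify $F_\p^2$ with $E\otimes_FF_\p$ by means of $\iota_x$, the lattices stable under $\OO_E$ become the fractional ideals. Their classes form one vertex, two adjacent vertices, or a bi-infinite line, according as $\p$ is inert, ramified or split in $E$. This gives Table~\ref{tab:tiles}. No prime dividing $\NN$ is inert, because $X$ is nonempty.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
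$\p$ in $E$ & $\p\nmid\NN$ ($\Omega_\p=$ vertices) & $\p\mid\NN$ ($\Omega_\p=$ edges)\\
\midrule
inert & one vertex & does not occur\\
ramified & two adjacent vertices & one edge\\
split & the vertices of a line & the edges of a line\\
\bottomrule
\end{tabular}
\medskip
\caption{The tiles at a prime $\p$ which is unramified in $B$. Every set of the indicated shape is a tile.}
\label{tab:tiles}
\end{table}

\begin{lemma}\label{lem:transitive}
The group $\OO_\p^1$ acts transitively on the tiles that contain $\OO_\p$.
\end{lemma}

\begin{proof}
There is nothing to prove when a tile has one element. Otherwise, let $\mathfrak o$ be the valuation ring of $F_\p$. We may assume that $\OO_\p$ is $M_2(\mathfrak o)$, or its subring with lower left entry in $\p$. The group $\mathrm{SL}_2(\mathfrak o)$ is transitive on the neighbors of the vertex $[\mathfrak o^2]$, which settles the ramified case.

A line through $[\mathfrak o^2]$ is given by a decomposition $\mathfrak o^2=\mathfrak o u_1\oplus\mathfrak o u_2$, where we may take $\det(u_1,u_2)=1$. The matrix with columns $u_1,u_2$ maps the standard line to this one. If $\p\mid\NN$ and the line contains the edge $\OO_\p$, we can choose $u_1$ with second entry in $\p$. The matrix then belongs to $\OO_\p^1$.
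\end{proof}

\subsection{Cutting $\Omega_\p$ into regions}
We will be able to prescribe the tiles of a point of $H$ only approximately. For this reason, we surround each tile by a region within which it can be perturbed.

\begin{lemma}\label{lem:regions}
If $\p$ divides $\NN$ and splits in $E$, assume that $q$ is odd. Then there is a family $\CCC_\p$ of pairs $(R,\tau)$, with $\tau$ a tile and $\tau\subset R\subset\Omega_\p$, such that
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item $\CCC_\p$ is invariant under $B_\p^\times$, and each $R$ has an open stabilizer in $B_\p^\times$,
\item $(\Omega_\p,\tau)\in\CCC_\p$ for every tile $\tau$,
\item if $(R,\tau)\in\CCC_\p$ and $v\in R\setminus\tau$, then there are $(R_1,\tau_1),\dots,(R_m,\tau_m)\in\CCC_\p$ with $R=R_1\sqcup\dots\sqcup R_m$, $\tau_1=\tau$ and $v\in\tau_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the three cases below, (a) and (b) are immediate from the definition, since $R$ is preserved by the elements that fix finitely many suitable orders. So we only check (c).

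If tiles have one element, we allow all pairs in which $R$ is finite or cofinite. For (c), cut $R$ into $R\setminus\{v\}$ and $\{v\}$.

Next, suppose that $\Omega_\p$ is the set of vertices. A tile $\tau$ is connected, so each component of its complement is a half-tree, joined to $\tau$ by one edge. We allow $(R,\tau)$ if $\Omega_\p\setminus R$ is a union of finitely many of these components. Let $W\subset R$ be the component containing $v$. Choose $g\in\mathrm{GL}_2(F_\p)$ which reverses the edge joining $W$ to $\tau$. Then $g$ interchanges $W$ and its complement. Hence $g\tau\subset W$, and both $(R\setminus W,\tau)$ and $(W,g\tau)$ are allowed. The vertex $v$ is closer to $g\tau$ than to $\tau$. Repeating this step with $(W,g\tau)$ as long as necessary, we obtain (c).

Finally, suppose that $\Omega_\p$ is the set of edges and that tiles are lines. Seen from a vertex $w$, the edges of the tree fall into $q+1$ branches. If $w$ is on the line $\tau$, then $q-1$ of them are disjoint from $\tau$. We call these the \emph{side branches} at $w$. The side branches at all vertices of $\tau$ partition $\Omega_\p\setminus\tau$. We allow $(R,\tau)$ if $\Omega_\p\setminus R$ consists of finitely many side branches, an even number at each vertex.

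The edge $v$ lies in a side branch at some vertex $w$. As $q-1$ is even, $R$ contains a second side branch at $w$. Let $W$ be the union of the two, and let $\tau'\subset W$ be a line through $w$ which contains $v$. Then $(R\setminus W,\tau)$ is allowed. So is $(W,\tau')$, because the complement of $W$ consists of the $q-1$ side branches of $\tau'$ at $w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:heegner}; the case of Heegner points}\label{sec:heegner}

We use the strong approximation theorem in the following form \cite[Chapter 28]{Voi21}: for any order $\OO'$ of $B$ and any finite set $\Sigma$ of primes, $(\OO')^1$ is dense in $\prod_{\p\in\Sigma}(\OO'_\p)^1$.

\subsection{The condition is necessary}
Suppose that $\p$ divides $\NN$ and splits in $E$, and that $q$ is even. Let $w$ be an endpoint of the edge $\OO_\p$. Let $\OO'$ be the order which equals $w$ at $\p$ and agrees with $\OO$ elsewhere. By strong approximation, there are $g_0,\dots,g_q\in(\OO')^1$ which move $\OO_\p$ to the $q+1$ edges at $w$. They fix the completions of $\OO$ at all other primes.

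A line contains either none or two of the edges at $w$. Hence, by \eqref{eq:local}, every point lies in none or two of the copies $g_0X,\dots,g_qX$. For a Steinhaus set $S$, the sum $\sum_j|S\cap g_jX|$ would therefore be even. But it equals $q+1$, which is odd.

\subsection{The condition is sufficient}
Now Lemma~\ref{lem:regions} applies at every prime. We verify the conditions of Lemma~\ref{lem:main}.

For ($H$-i), suppose that $x\in H$ is linked to $c$. Then $\langle\sqrt d\,x,\sqrt d\,c\rangle\in F$. If this holds for three linearly independent $x$, then $\sqrt d\,c\in B^0$, that is, $c\in H$. So when $c\notin H$, the points of $H$ linked to $c$ lie on a geodesic and form a small set.

For ($H$-ii), let $\Omega=\prod_\p\Omega_\p$ and $\mathbf v=(\OO_\p)_\p\in\Omega$. By a \emph{box} we mean a product $\prod_\p R_\p\subset\Omega$ together with tiles $\tau_\p$, called its \emph{marks}, such that
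\begin{itemize}
\item $(R_\p,\tau_\p)\in\CCC_\p$ for all $\p$,
\item $R_\p=\Omega_\p$ and $\OO_\p\in\tau_\p$ for all but finitely many $\p$.
\end{itemize}
We let $\AAA$ consist of the finite sets $A\subset H$ with the following property: $\Omega$ can be partitioned into finitely many boxes, and distinct boxes can be assigned to the points of $A$, so that the box assigned to $x$ has the marks $\tau_\p(x)$. The one-box partition shows that $\{o\}\in\AAA$.

To prove (a), note that $\AAA$ is closed under taking subsets and under the action of $B^\times$. Suppose that $\sigma\in G$ maps a nonempty finite set $A\subset H$ onto $A'\subset H$. Then $\sigma$ restricts to an isometry between the $F$-spans of $\sqrt d\,A$ and $\sqrt d\,A'$. By Witt's theorem, this extends to an isometry of $B^0$. Every isometry of $B^0$ has the form $x\mapsto\pm gxg^{-1}$ with $g\in B^\times$. So $A'=gA$, and (a) follows.

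If a box is assigned to a point of $X$, then it contains $\mathbf v$ by \eqref{eq:local}. This proves (b).

It remains to prove (c). Let $A\in\AAA$ be disjoint from $X$, and fix a partition for $A$. We first refine it so that it has an unassigned box whose marks satisfy
\begin{equation}\label{eq:marks}
\OO_\p\in\tau_\p\quad\text{for all }\p.
\end{equation}
Consider the box containing $\mathbf v$. If it satisfies \eqref{eq:marks}, then it is unassigned, by \eqref{eq:local} and $A\cap X=\emptyset$. Otherwise, \eqref{eq:marks} fails at a nonempty finite set of primes. At each of them we cut $R_\p$ by Lemma~\ref{lem:regions}(c) with $v=\OO_\p$, and we replace the box by all the products of the pieces. The product of the first pieces has the old marks, and it inherits the assignment if there was one. The product of the last pieces is a different box, and it satisfies \eqref{eq:marks}.

Write $(R_\p,\tau_\p)_\p$ for this unassigned box, and let $\Sigma$ be the finite set of primes with $R_\p\neq\Omega_\p$. For $\p\in\Sigma$, Lemma~\ref{lem:transitive} gives $u_\p\in\OO_\p^1$ with $u_\p\tau_\p(o)=\tau_\p$. Consider the set
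\[
\mathcal U=\{\gamma\in\OO^1\mid \gamma u_\p^{-1}R_\p=R_\p\text{ for all }\p\in\Sigma\}.
\]
The stabilizer of $R_\p$ in the compact group $\OO_\p^1$ is open. So $\mathcal U$ is nonempty by strong approximation, and it is a coset of a subgroup of finite index in $\OO^1$. Its image is therefore Zariski dense in $\mathbf G$.

Let $\gamma\in\mathcal U$. For $\p\in\Sigma$, we have
\[
\bigl(R_\p,\tau_\p(\gamma o)\bigr)=\gamma u_\p^{-1}(R_\p,\tau_\p)\in\CCC_\p.
\]
For $\p\notin\Sigma$, the pair on the left belongs to $\CCC_\p$ by Lemma~\ref{lem:regions}(b). Hence we may replace the marks of our box by $\tau_\p(\gamma o)$ and assign it to $\gamma o$. This shows that $A\cup\{\gamma o\}\in\AAA$ for all $\gamma\in\mathcal U$, which gives (c). Theorem~\ref{thm:heegner} now follows from Lemma~\ref{lem:main}.

\subsection{The case of modular curves}
Let $\OO\subset M_2(\ZZ)$ consist of the matrices with lower left entry divisible by $N$, and let $E=\QQ(\sqrt D)$. The embeddings of $\OO_E$ in $\OO$ are given by
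\[
\sqrt D\longmapsto\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix},
\qquad a,b,c\in\ZZ,\quad N\mid a,\quad b^2-4ac=D.
\]
The fixed points satisfy $az^2+bz+c=0$, so $X(\OO,E)=X_{D,N}$. Since $2$ splits in $E$ exactly when $D\equiv1\pmod 8$, we obtain Corollary~\ref{cor:modular}.

\subsection{The case of regular tessellations}
Let $\OO$ be a maximal order in one of the algebras of Table~\ref{tab:tessellations}. By Takeuchi \cite{Tak77}, the group $\Gamma$ has genus zero and the listed elliptic orders. It is a normal subgroup of the triangle group $(2,a,b)$, which is the rotation group of $\{a,b\}$ and of $\{b,a\}$. The quotient is shown in the last column.

\begin{table}[ht]
\[
\begin{array}{llllc}
\toprule
\{a,b\} & F & \text{discriminant of }B & \text{elliptic orders} & \text{quotient}\\
\midrule
\{3,7\} & \QQ(\cos\frac{2\pi}7) & (1) & 2,3,7 & 1\\
\{3,8\} & \QQ(\sqrt2) & (\sqrt2) & 3,3,4 & \ZZ/2\\
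\{3,10\} & \QQ(\sqrt5) & (\sqrt5) & 3,3,5 & \ZZ/2\\
\{3,11\} & \QQ(\cos\frac{2\pi}{11}) & (1) & 2,3,11 & 1\\
\{4,5\} & \QQ(\sqrt5) & (2) & 2,5,5 & \ZZ/2\\
\{4,6\} & \QQ & (6) & 2,2,3,3 & (\ZZ/2)^2\\
\{5,6\} & \QQ(\sqrt5) & (3) & 3,5,5 & \ZZ/2\\
\bottomrule
\end{array}
\]
\caption{The quaternion algebras for Corollary~\ref{cor:tessellations}.}
\label{tab:tessellations}
\end{table}

Consider one of the two tessellations in a row, and let $l\in\{a,b\}$ be the degree of its vertices. Put $m=l$ if $l$ is odd and $m=l/2$ if $l$ is even. We read from the table that the vertices are precisely the points whose stabilizer in $\Gamma$ has order divisible by $m$. These are the fixed points of the embeddings of $\OO_F[\zeta]$ in $\OO$, where $\zeta=e^{\pi i/m}$. In every case, either $F\subset\QQ(\zeta)$, or $F$ and $\QQ(\zeta)$ have coprime discriminants. So $\OO_F[\zeta]$ is the ring of integers of $E=F(\zeta)$, and the vertex set is $X(\OO,E)$. This proves Corollary~\ref{cor:tessellations}.

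\section{Proof of Theorem~\ref{thm:generic}; the case of a generic orbit}\label{sec:generic}

Let $K$ be the countable field generated by the entries of the elements of $\Gamma\subset G$. We assume that
\begin{equation}\label{eq:generic}
\text{no nonzero homogeneous polynomial over $K$ vanishes at $o$.}
\end{equation}
This excludes only countably many algebraic curves. We apply Lemma~\ref{lem:main} with $H=X=\Gamma o$. Condition ($H$-ii) holds for the family of all subsets of $H$ with at most one point.

To prove ($H$-i), let $c\in\HH^2$ and let $\Gamma_c$ be the set of $\gamma\in\Gamma$ for which $\gamma o$ is linked to $c$. Assuming that $\Gamma_c$ is Zariski dense, we must show that $c\in\Gamma o$. For each $\gamma\in\Gamma_c$ there is a $\beta\in\Gamma$ with
\begin{equation}\label{eq:linked}
\langle\gamma o,c\rangle=\langle\beta o,o\rangle.
\end{equation}
The set $\Gamma_c$ spans $M_3(K)$ over $K$. Hence each product $c_io_j$ equals $Q_{ij}(o)$ for some quadratic form $Q_{ij}$ over $K$. By \eqref{eq:generic}, the relation $x_1Q_{i0}(x)=x_0Q_{i1}(x)$ holds identically, so $x_0$ divides $Q_{i0}$. It follows that $c=Mo$ for some $M\in M_3(K)$.

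Denote by $*$ the adjoint with respect to $\langle\cdot,\cdot\rangle$, and put $T=M^*\gamma$. From \eqref{eq:generic} and \eqref{eq:linked}, we get
\begin{equation}\label{eq:symmetric}
T+T^*=\beta+\beta^{-1}.
\end{equation}
The right side has eigenvalues $2,t,t$ for some $t$. Taking the traces of \eqref{eq:symmetric} and of its square, we find
\[
\tr T=1+t,\qquad \tr(T^2)+\tr(M^*M)=2+t^2.
\]
We eliminate $t$ and use $(\tr T)^2-\tr(T^2)=2\tr\adj T$, where $\adj$ is the adjugate matrix. Since $\adj T=\gamma^{-1}\adj M^*$ and $\tr T=\tr(\gamma^{-1}M)$, the result is
\[
2\tr\bigl(\gamma^{-1}(\adj M^*-M)\bigr)=\tr(M^*M)-3.
\]
By density, this holds for all $\gamma\in\mathbf G$. The four diagonal elements of $\mathbf G$ add up to zero, so the right side vanishes. As $\mathbf G$ spans $M_3(\CC)$, we also obtain $\adj M^*=M$. Thus $M^*M=(\det M)I$, and $\det M=1$ by comparing traces. In other words, $M\in\mathbf G$.

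Now choose $\gamma\in\Gamma_c$ with $\tr T\ne3$, so that $t\ne2$. By \eqref{eq:symmetric}, the elements $T$ and $\beta$ of $\mathbf G$ have the same axis, namely the eigenspace of $\beta+\beta^{-1}$ for the eigenvalue $2$. They also have the same trace. Therefore $M^{-1}\gamma=T=\beta^{\pm1}$. We conclude that $M\in\Gamma$ and $c\in\Gamma o$, which completes the proof of Theorem~\ref{thm:generic}.

\section{Proof of Theorem~\ref{thm:hyperboloid}}\label{sec:hyperboloid}

\subsection{The case $n=2$}
Let $\OO\subset M_2(\ZZ)$ consist of the matrices which preserve the line spanned by $(1,1)$ modulo $2$. It is an Eichler order of level $2$. An integral matrix of trace zero belongs to $\OO$ if and only if its off-diagonal entries have the same parity. These are exactly the matrices \eqref{eq:matrix} with $x_0,x_1,x_2\in\ZZ$. Hence $X_2=X(\OO,\QQ(i))$. The prime $2$ ramifies in $\QQ(i)$, so Theorem~\ref{thm:heegner} gives a Steinhaus set.

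\subsection{The case $n\ge9$}
Suppose that $S$ is a Steinhaus set for $X_n$, and write $\Lambda=\ZZ^{n+1}$. After moving $S$ by an isometry, we may assume that it contains $o=(1,0,\dots,0)$. Then $S\cap\Lambda=\{o\}$.

Split $\Lambda\otimes\ZZ_3=\Lambda'\perp\Lambda''$, where $\Lambda'$ is spanned by the first ten coordinates. The lattice $\Lambda'$ is unimodular of determinant $-1$. Unimodular $\ZZ_3$-lattices are classified by rank and determinant, so $\Lambda'$ is an orthogonal sum of five hyperbolic planes, with bases $e_j,f_j$. Let $\Lambda_0\subset\Lambda$ be the sublattice which agrees with $\Lambda$ away from $3$ and satisfies
\[
\Lambda_0\otimes\ZZ_3=\Bigl(\bigoplus_{j=1}^5(3\ZZ_3e_j\oplus\ZZ_3f_j)\Bigr)\perp\Lambda''.
\]
All vectors in the first summand have norm divisible by $3$. Since $o\in\Lambda'$ has norm one, $o\notin\Lambda_0$. Therefore $S\cap\Lambda_0$ is empty.

Let $\Lambda_0^\vee$ be the dual lattice. Then $W=\Lambda_0^\vee/\Lambda_0$ is a ten-dimensional space over $\mathbb F_3$, with the split nondegenerate form $b(x,y)=3\langle x,y\rangle\bmod 3$. Let $U\subset W$ be a totally isotropic subspace of dimension five. Its preimage $\Lambda_U\subset\Lambda_0^\vee$ is unimodular, and it is odd because it agrees with $\Lambda$ at $2$. An odd indefinite unimodular lattice is determined by its signature \cite[Chapter V]{Ser73}. So $\Lambda_U\cap\HH^n$ is a copy of $X_n$, and $\Lambda_U$ contains exactly one point of $S$.

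Each point of $S\cap\Lambda_0^\vee$ maps to a nonzero isotropic vector of $W$. There are $\prod_{j=0}^4(3^j+1)$ subspaces $U$, and each such vector lies in $\prod_{j=0}^3(3^j+1)$ of them. Hence
\[
|S\cap\Lambda_0^\vee|=3^4+1=82.
\]
If two of these points were orthogonal under $b$, they would lie in a common $\Lambda_U$. So the $82\times82$ matrix $\bigl(b(x,y)^2\bigr)$ over $\mathbb F_3$ has $0$ on the diagonal and $1$ elsewhere, and its rank is at least $81$. On the other hand, each of its rows is obtained by evaluating a quadratic form on $W$, and these forms make up a space of dimension $55$. This contradiction completes the proof of Theorem~\ref{thm:hyperboloid}.

\begin{thebibliography}{Kom92}

\bibitem[BM95]{BM95}
A. Blokhuis and G. E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem[BR79]{BR79}
O. Bottema and B. Roth, \emph{Theoretical kinematics}, North-Holland, Amsterdam, 1979.

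\bibitem[Dav63]{Dav63}
R. O. Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. \textbf{38} (1963), 433--438.

\bibitem[GM13]{GM13}
D. Goldstein and R. D. Mauldin, \emph{On the Steinhaus tiling problem in three dimensions}, arXiv:1304.8047.

\bibitem[JM02]{JM02}
S. Jackson and R. D. Mauldin, \emph{On a lattice problem of H. Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem[JM03]{JM03}
S. Jackson and R. D. Mauldin, \emph{Survey of the Steinhaus tiling problem}, Bull. Symbolic Logic \textbf{9} (2003), 335--361.

\bibitem[Kol22]{Kol22}
M. N. Kolountzakis, \emph{Simultaneous tiling}, arXiv:2208.02603.

\bibitem[Kom92]{Kom92}
P. Komj\'ath, \emph{A lattice-point problem of Steinhaus}, Quart. J. Math. Oxford Ser. (2) \textbf{43} (1992), 235--241.

\bibitem[KW99]{KW99}
M. N. Kolountzakis and T. Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

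\bibitem[Ser73]{Ser73}
J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics, vol. 7, Springer, New York, 1973.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem[Shu89]{Shu89}
E. E. Shult, \emph{Nonexistence of ovoids in $\Omega^+(10,3)$}, J. Combin. Theory Ser. A \textbf{51} (1989), 250--257.

\bibitem[Sie58]{Sie58}
W. Sierpi\'nski, \emph{Sur un probl\`eme de H. Steinhaus concernant les ensembles de points sur le plan}, Fund. Math. \textbf{46} (1958), 191--194.

\bibitem[Tak77]{Tak77}
K. Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 201--212.

\bibitem[Voi21]{Voi21}
J. Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics, vol. 288, Springer, Cham, 2021.

\end{thebibliography}

\end{document}
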